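\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\title{On the non-convex solutions of discrete Monge--Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a fixed triangulation of a convex polygon with $m$ interior vertices, the
discrete Monge--Amp\`ere equation with positive right-hand side has exactly
$2^m$ complex solutions, and all are real. This solves the Minkowski problem
with positive areas for polyhedral hedgehogs over a convex polygon. The same
count holds for the nine-point difference scheme, where it had been observed
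numerically. We give applications to closed non-convex polyhedra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Minkowski problem for convex polyhedra.}

Minkowski showed that a convex polyhedron can be recovered from the normals
and the areas of its faces. The version of this theorem for unbounded
polyhedra \cite{alex} is a discrete form of the equation $\det D^2u=\kappa$,
and it underlies the numerical method of Oliker and Prussner \cite{op}.

To write this discrete equation, consider a convex polygon
$\Omega\subset\R^2$ and a triangulation $T$ of $\Omega$, with interior
vertices $p_1,\dots,p_m$. We identify a function $u$ on the vertices of $T$
with its piecewise affine extension. Let $g_1,\dots,g_k$ be the gradients of
$u$ on the triangles around $p_i$, in counterclockwise order, and set
$$ K_i(u)=\frac12\sum_{j=1}^k\det(g_{j-1},g_j)~, \qquad g_0=g_k~. $$
This is the algebraic area of the polygon $g_1\cdots g_k$. If $u$ is convex,
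this polygon is the projection of the face with normal $(p_i,-1)$ of the
graph of the Legendre transform of $u$. Given numbers $\kappa_i>0$ and a real
function $f$ on the boundary vertices, the equation is
\begin{equation}\label{eq:ma}
K_i(u)=\kappa_i\quad(1\le i\le m)~,\qquad u=f\ \text{ at the boundary vertices.}
\end{equation}

\subsection{Non-convex solutions.}

In the classical theory $u$ is required to be convex, and the triangulation
is one of the unknowns. If instead $T$ is fixed, \eqref{eq:ma} is a system of
$m$ quadratic equations. Its solutions correspond to polyhedra with a given
normal fan, whose faces may be non-convex or self-intersecting. Such objects
are known as hedgehogs \cite{llr} or virtual polytopes \cite{ps}. Their
Minkowski problem is poorly understood. V.~Alexandrov \cite{valex} obtained
existence and uniqueness theorems when all faces are convex, and
Martinez-Maure \cite{mm} gave partial uniqueness results in the smooth case.

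\begin{question}\label{q:main}
Does the discrete Monge--Amp\`ere equation with positive right-hand side
always have a real solution on a fixed mesh? How many are there, and what
distinguishes them?
\end{question}

The question also arises in numerical analysis. Feng, Glowinski and Neilan
\cite{fgn} report, from computations, that the standard finite difference
scheme has $2^m$ solutions on a grid with $m$ interior nodes. We know of no
proof of this count.

\subsection{Main results.}

For an interior edge $p_ip_j$, let $\lambda_{ij}$ be the jump of the normal
derivative of $u$ across it, counted positively when $u$ is convex there. Let
$H_i(u)=\sum_j\lambda_{ij}$. We will see that $H_i(u)\ne0$ whenever
$K_i(u)>0$.

\begin{defi}
If $K_i(u)>0$, the {\bf type} of $u$ at $p_i$ is the sign of $H_i(u)$.
\end{defi}

A vertex of either type can carry both convex and concave edges.

\begin{thm}\label{tm:main}
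For every triangulation of a convex polygon, all real boundary values and all
$\kappa_i>0$, the system \eqref{eq:ma} has exactly $2^m$ complex solutions.
They are all real and non-degenerate. Each assignment of types to the
interior vertices is realized by exactly one of them.
\end{thm}

This has an arithmetic consequence even in the convex case. It is analogous
to a theorem of Abrams and Kenyon \cite{ak} on tilings by rectangles.

\begin{cor}\label{cr:real}
Let $\Omega$ have rational corners, let $p_1,\dots,p_m$ be rational interior
points, and let $\kappa_i>0$ be rational. Let $u$ be the convex function
vanishing on $\partial\Omega$ with Monge--Amp\`ere measure
$\sum\kappa_i\delta_{p_i}$. Then the numbers $u(p_i)$ generate a totally real
number field, of degree at most $2^m$.
\end{cor}

The scheme considered in \cite{fgn} is defined on the grid
$\{0,\dots,M+1\}\times\{0,\dots,N+1\}$. At each of the $m=MN$ interior nodes,
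the discrete Hessian $D^2u$ is the symmetric matrix with entries
\begin{gather*}
u_{xx}=u_{i+1,j}-2u_{i,j}+u_{i-1,j}~,\qquad
u_{yy}=u_{i,j+1}-2u_{i,j}+u_{i,j-1}~,\\
u_{xy}=\tfrac14(u_{i+1,j+1}-u_{i+1,j-1}-u_{i-1,j+1}+u_{i-1,j-1})~.
\end{gather*}

\begin{thm}\label{tm:grid}
For all real boundary values and every positive function $\kappa$ on the
interior nodes, the system $\det D^2u=\kappa$ has exactly $2^m$ complex
solutions, all real and non-degenerate. For each set of interior nodes, there
is exactly one solution with $D^2u$ positive definite on this set and
negative definite on its complement.
\end{thm}

In particular the solution with $D^2u$ positive definite everywhere, which is
the one sought by the first method of \cite{bfo}, exists and is unique. No
smoothness of the data or smallness of the mesh is needed.

\subsection{The signature of the Jacobian.}

The types can also be seen in the matrix
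$$ \Lambda_u=\left(\frac{\partial K_i}{\partial u_j}\right)_{1\le i,j\le m}~. $$
This matrix is symmetric. It is known to be definite for strictly convex caps
\cite{izm}, and for caps with vertices in convex position \cite{sch}.

\begin{thm}\label{tm:signature}
Suppose that $K_i(u)>0$ for all $i$. Then $\Lambda_u$ has as many negative
eigenvalues as there are vertices of positive type, and as many positive
eigenvalues as there are vertices of negative type.
\end{thm}

\subsection{Closed polyhedra.}

Dewar, Nixon and Smith \cite{dns} bound the realization number of a
triangulated sphere with $n$ vertices from below by $2^{n-4}$. That count
does not require the surfaces to be embedded. Theorem \ref{tm:main} gives
embedded polyhedra, at the cost of a factor of at most $4$.

\begin{thm}\label{tm:isom}
Let $S$ be a simplicial $2$-sphere with $n$ vertices and minimum degree $d$.
For a non-empty open set of edge lengths, $S$ has at least
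$2^{n-d-1}\ge2^{n-6}$ pairwise non-congruent embeddings in $\R^3$.
\end{thm}

Congruences are meant to respect the labels of the vertices.

Call a triangulated polyhedron {\it star-shaped} if no face plane contains
$0$ and the radial projection to the unit sphere is a homeomorphism. Write
the plane of a face $F$ as $\langle y_F,\cdot\rangle=1$. As $F$ turns
counterclockwise around a vertex $p_i$, the points $y_F$ describe a closed
polygon in a plane orthogonal to $p_i$ and oriented by $p_i$. Let $A_i$ be
its algebraic area. For a strictly convex polyhedron the $A_i$ are the face
areas of the polar, so the next statement extends Dehn's theorem \cite{dehn}.

\begin{thm}\label{tm:rigid}
A star-shaped polyhedron with $A_i>0$ at every vertex is infinitesimally
rigid.
\end{thm}

We do not solve the Minkowski problem for hedgehogs in full. Areas which
vanish or are negative are not treated. For closed hedgehogs we obtain only a
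uniqueness statement, Corollary \ref{cr:mink}, and the analog of Theorem
\ref{tm:main} is false, see Remark \ref{rk:closed}.

\subsection{Outline of the proof.}

Each $K_i$ is a quadratic form with exactly one positive direction. This is
Minkowski's inequality for polygons, as used in \cite{bg,km}. Chen and
Santangelo \cite{cs} used it to study folded paper, where $\kappa=0$, and
the idea of labeling solutions by one sign at each vertex is theirs.

It follows that several functions have $K_i\le0$ for all $i$: the imaginary
part of a complex solution, any element of $\ker\Lambda_u$, and the
difference of two solutions with the same types. A maximum principle forces
them to vanish, and B\'ezout's theorem gives the count. This scheme is a
Lorentzian version of the oscillation theorem for definite multiparameter
eigenvalue problems \cite{atk}. Theorem \ref{tm:signature} is proved by
contracting edges one at a time, and Theorem \ref{tm:rigid} by adapting
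Weyl's argument \cite{weyl} for convex polyhedra.

\section{The area form at a vertex}\label{se:area}

Let $e_1,\dots,e_k$ be unit vectors turning once counterclockwise around the
origin. Suppose that the angle $\varphi_j$ from $e_j$ to $e_{j+1}$ lies in
$(0,\pi)$. An element $s\in\R^k$ defines a continuous function on $\R^2$,
equal to $s_j$ at $e_j$ and linear between $e_j$ and $e_{j+1}$. Call $g_j$
its gradient on that sector, and $s(\theta)$ its restriction to the unit
circle. If $J$ is the rotation by $\pi/2$, then $g_j-g_{j-1}=\lambda_jJe_j$,
where
\begin{equation}\label{eq:lambda}
\lambda_j(s)=\frac{s_{j+1}-s_j\cos\varphi_j}{\sin\varphi_j}
+\frac{s_{j-1}-s_j\cos\varphi_{j-1}}{\sin\varphi_{j-1}}~.
\end{equation}
On the circle we have $s''+s=\sum\lambda_j\delta_{e_j}$. So the bilinear form
\begin{equation}\label{eq:b}
b(s,t):=\frac12\sum_j\lambda_j(s)\,t_j=\frac12\int_0^{2\pi}(st-s't')\,d\theta
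\end{equation}
is symmetric. Since $\det(g_{j-1},g_j)=\lambda_js_j$, the algebraic area of
the polygon $g_1\cdots g_k$ is
\begin{equation}\label{eq:q}
q(s):=b(s,s)=\sum_j
\frac{2s_js_{j+1}-(s_j^2+s_{j+1}^2)\cos\varphi_j}{2\sin\varphi_j}~.
\end{equation}
We also set
\begin{equation}\label{eq:H}
H(s):=\sum_j\lambda_j=\int_0^{2\pi}s\,d\theta
=\sum_j(s_j+s_{j+1})\tan\frac{\varphi_j}2~.
\end{equation}
The linear functions are those for which all $\lambda_j$ vanish. Both $b$ and
$H$ therefore descend to the quotient $V$ of $\R^k$ by the linear functions.

We call a quadratic form {\it Lorentzian} if it is non-degenerate of
signature $(1,r)$ for some $r\ge0$. Such a form is negative definite on the
orthogonal of any vector with $q>0$. The set $\{q>0\}$ is the union of two
opposite convex cones, its {\it nappes}.

\begin{lemma}\label{lm:lorentz}
The form $q$ is Lorentzian on $V$, and its two nappes are distinguished by
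the sign of $H$.
\end{lemma}

\begin{proof}
If $H(s)=0$, Wirtinger's inequality and \eqref{eq:b} give $q(s)\le0$, with
equality only when $s(\theta)$ is a combination of $\cos\theta$ and
$\sin\theta$. So $q$ is negative definite on the hyperplane $\ker H$ of $V$.
On the other hand $q(1,\dots,1)=\sum\tan(\varphi_j/2)>0$.
\end{proof}

At an interior vertex $p_i$ of $T$, take for the $e_j$ the directions of the
edges, and put $s_j=(u_j-u_i)/\ell_{ij}$ with $\ell_{ij}=|p_i-p_j|$. This
defines a Lorentzian space $(V_i,q_i)$ and a linear map
$u\mapsto L_iu\in V_i$. We have
\begin{equation}\label{eq:K}
K_i(u)=q_i(L_iu)=\frac12\sum_j\lambda_{ij}\frac{u_j-u_i}{\ell_{ij}}~,
\end{equation}
and the type of $u$ at $p_i$ tells which nappe contains $L_iu$. By
\eqref{eq:b}, the derivative of $K_i$ at $u$ in the direction $w$ is
$\sum_j\lambda_{ij}(u)(w_j-w_i)/\ell_{ij}$. Hence $\Lambda_u$ is symmetric
and, for $w$ vanishing on the boundary,
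\begin{equation}\label{eq:Lambda}
\langle\Lambda_uw,w\rangle=-\sum_{\text{interior edges }ij}
\frac{\lambda_{ij}(u)}{\ell_{ij}}\,(w_i-w_j)^2~.
\end{equation}

\section{A maximum principle}

A piecewise affine function can have $K_i<0$ at a strict maximum, so the
usual pointwise argument does not apply. We use a summation instead.

\begin{lemma}\label{lm:max}
If $u\ne0$ is real and vanishes on $\partial\Omega$, then $K_i(u)>0$ at some
interior vertex.
\end{lemma}

\begin{proof}
Extend $u$ by zero to the plane. At any vertex $p_i$ of $T$, interior or not,
let $s_i(\theta)$ be the derivative of $u$ in the direction $\theta$, and set
$K_i=\frac12\int(s_i^2-s_i'^2)\,d\theta$. Integration by parts shows that
$K_i$ is still given by the last expression in \eqref{eq:K}. As
$\lambda_{ij}=\lambda_{ji}$, the sum of the $K_i$ over all vertices is zero.

If $s_i$ vanishes outside an arc of length $\alpha\le\pi$, then
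$\int s_i'^2\ge(\pi/\alpha)^2\int s_i^2$. So $K_i\le0$, with strict
inequality if $\alpha<\pi$ and $s_i\not\equiv0$. Since $\Omega$ is convex,
this gives $K_i\le0$ at all boundary vertices.

Let $C$ be the convex hull of the triangles on which $u$ is not identically
zero, and let $p_a$ be a corner of $C$. Then $u(p_a)=0$, because $u$ vanishes
outside $C$. Since $p_a$ is a vertex of one of these triangles,
$s_a\not\equiv0$. Thus $K_a<0$. Some $K_i$ must then be positive, and the
corresponding vertex is interior.
\end{proof}

\begin{lemma}\label{lm:maxgrid}
If a real grid function $u\ne0$ vanishes at the boundary nodes, then
$\det D^2u>0$ at some interior node.
\end{lemma}

\begin{proof}
To each unit square of the grid associate the mixed difference
$c=u_{i+1,j+1}-u_{i+1,j}-u_{i,j+1}+u_{i,j}$. Summing by parts once in each
variable gives
$$ \sum_{\text{interior nodes}}u_{xx}u_{yy}=\sum_{\text{squares}}c^2~. $$
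At an interior node, $u_{xy}$ is the mean of $c$ over the four adjacent
squares, so $u_{xy}^2$ is at most the mean of $c^2$. If $\nu$ denotes the
number of interior corners of a square, it follows that
$$ \sum_{\text{interior nodes}}\det D^2u\ \ge
\sum_{\text{squares}}\Big(1-\frac\nu4\Big)c^2\ \ge\ 0~. $$
If the first inequality is an equality, $c$ is constant around each interior
node, hence constant. If the second is an equality too, this constant is
zero, and then $u=0$.
\end{proof}

\section{All solutions are real}

\begin{prop}\label{pr:count}
Let $E$ be a real affine space of dimension $m$, with direction $E_0$. For
$1\le i\le m$, let $(V_i,q_i)$ be a Lorentzian space, and let $L_i:E\to V_i$
be an affine map with linear part $L_i^0$. Assume that
\begin{equation}\label{eq:mp}
\text{if $w\in E_0$ and $q_i(L_i^0w)\le0$ for all $i$, then $w=0$.}
\end{equation}
Then for all $\kappa_i>0$ the system $q_i(L_iu)=\kappa_i$ has exactly $2^m$
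complex solutions. All are real and non-degenerate, and there is one for each
choice of the nappes containing the $L_iu$.
\end{prop}

\begin{proof}
Let $b_i$ be the bilinear form of $q_i$. We first note that, for
$x,y\in V_i$,
\begin{equation}\label{eq:im}
q_i(x+\sqrt{-1}\,y)\in[0,\infty)\quad\Longrightarrow\quad q_i(y)\le0~.
\end{equation}
Indeed the hypothesis says that $b_i(x,y)=0$ and $q_i(x)\ge q_i(y)$, and two
orthogonal vectors cannot both have positive square.

Let $u+\sqrt{-1}\,w$ be a complex solution. By \eqref{eq:im} and
\eqref{eq:mp}, $w=0$. So all solutions are real.

Suppose next that $v,w\in E_0$ satisfy $q_i(L_i^0v+\sqrt{-1}\,L_i^0w)=0$ for
all $i$. As before $w=0$, and then $v=0$ by \eqref{eq:mp}. So the $m$
homogenized equations have no common zero on the hyperplane at infinity of
$\C P^m$. Their zero set is therefore finite, and by B\'ezout's theorem it has
$2^m$ points, counted with multiplicity.

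The Jacobian at a solution $u$ is a real matrix. If $w\in E_0$ is in its
kernel, each $L_i^0w$ is orthogonal to $L_iu$, which has positive square. So
$q_i(L_i^0w)\le0$ for all $i$, and $w=0$. All multiplicities are thus equal
to $1$.

Finally, let $u,u'$ be solutions such that $L_iu$ and $L_iu'$ are in the same
nappe for each $i$. Then $L_iu+L_iu'$ has positive square, and it is
orthogonal to $L_iu-L_iu'=L_i^0(u-u')$. So $u=u'$ by \eqref{eq:mp}. The $2^m$
solutions therefore realize each of the $2^m$ choices of nappes once.
\end{proof}

\begin{proof}[Proof of Theorems \ref{tm:main} and \ref{tm:grid}]
In both cases let $E$ be the space of real functions with the given boundary
values. For Theorem \ref{tm:main}, the hypotheses of Proposition
\ref{pr:count} are provided by Lemmas \ref{lm:lorentz} and \ref{lm:max}. For
Theorem \ref{tm:grid}, let $V_i$ be the space of symmetric $2\times2$
matrices, let $q_i=\det$, and let $L_iu$ be the discrete Hessian at the
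$i$-th node. The determinant has signature $(1,2)$, its nappes are the
positive and the negative definite matrices, and \eqref{eq:mp} is Lemma
\ref{lm:maxgrid}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:real}]
The graph of $u$ is a convex polyhedral surface whose vertices lie over the
$p_i$ and the corners of $\Omega$, see \cite{alex,op}. Triangulate its faces
without adding vertices. Then $u$ solves a system \eqref{eq:ma} with rational
coefficients. Each field automorphism of $\C$ sends $(u(p_i))_i$ to one of
the $2^m$ solutions of this system, and these are all real.
\end{proof}

\begin{remark}
The convexity of $\Omega$ cannot be dropped. Take one interior vertex with
six edges, at angles $\pi/3$ and of lengths alternately $1$ and $4$, and let
$f=0$. For $u_1=1$, each numerator in \eqref{eq:q} equals $-1/32$. So
\eqref{eq:ma} has no real solution.
\end{remark}

\section{Contracting edges}

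Let $D$ be a simplicial disk, whose boundary vertices are placed in order at
the corners of a strictly convex polygon. A {\it drawing} of $D$ is a
placement of its interior vertices which makes it a triangulation of this
polygon. We use the following theorem of Tutte \cite{tutte} and Floater
\cite{floater}. If each interior vertex is required to be the barycenter of
its neighbors, with any given positive weights, then the resulting linear
system has a unique solution, and this solution is a drawing. Every drawing
arises from some positive weights. So the set of drawings of $D$ is non-empty
and connected.

\begin{lemma}\label{lm:edge}
If $D$ has an interior vertex, there is an edge joining a boundary vertex $b$
to an interior vertex $v$ such that $b$ and $v$ have exactly two common
neighbors.
\end{lemma}

\begin{proof}
Fix a drawing, and a boundary vertex $b$ with an interior neighbor. The
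neighbors of $b$ form a path. Call {\it chord} an edge joining two
non-consecutive vertices of this path. If there is no chord, any interior
neighbor $v$ will do. Otherwise take a chord whose ends are closest along the
path, and let $v$ be a vertex of the path between them. Then $v$ is inside
the triangle spanned by $b$ and the chord. So $v$ is interior, and by
minimality no chord ends at $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:signature}]
The matrix $\Lambda_u$ is invertible by Theorem \ref{tm:main}. After a small
perturbation, which changes neither the types nor the signature, we can
assume that all boundary angles are less than $\pi$. Let $D$ be the
simplicial disk underlying $T$. By Theorem \ref{tm:main} and the implicit
function theorem, the solution with given types depends continuously on the
drawing, on $f$ and on $\kappa$. These parameters form a connected set, and
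$\Lambda$ stays invertible. So it is enough to find the signature for one
drawing of $D$ and one function with the given types.

We argue by induction on $m$, the case $m=0$ being empty. Let $bv$ be given
by Lemma \ref{lm:edge}, and let $a,c$ be the common neighbors of $b$ and $v$.
Contracting $v$ into $b$ gives a simplicial disk $D'$ with the same boundary.
Choose a drawing of $D'$. By Theorem \ref{tm:main} there is a function $u'$
on it with all $K_i>0$ and with the prescribed types.

Let $2\beta<\pi$ be the angle at $b$ between $ba$ and $bc$. Put $v$ on the
bisector of this angle, at distance $\delta$ from $b$. For small $\delta$
this is a drawing of $D$. Extend $u'$ to a function $u$ by setting
$u_v=u_b-\sigma\delta$, where $\sigma$ is a real number.

Fix $\sigma$ and let $\delta\to0$. The triangles $bva$ and $bvc$ have angles
at $v$ tending to $\pi-\beta$, and all other triangles converge to those of
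$D'$. The slope of $u$ from $v$ to $b$ is $\sigma$, and the other slopes at
$v$ have limits independent of $\sigma$. So all gradients, and all
$\lambda_{ij}(u)$, converge. If $a$ is interior, then
$\lambda_{ab}(u)+\lambda_{av}(u)\to\lambda_{ab}(u')$, and the same holds for
$c$. By \eqref{eq:K}, it follows that $K_i(u)\to K_i(u')$ and
$H_i(u)\to H_i(u')$ at every interior vertex other than $v$. At $v$, formulas
\eqref{eq:q}, \eqref{eq:H} and \eqref{eq:lambda} give
$$ K_v\to\sigma^2\cot\beta+C_1\sigma+C_2~,\qquad
H_v\to2\sigma\cot\frac\beta2+C_3~,\qquad
\lambda_{vb}\to2\sigma\cot\beta+C_4~, $$
where the $C_j$ do not depend on $\sigma$.

Choose $|\sigma|$ large, the sign of $\sigma$ being the type prescribed at
$v$. For small $\delta$, the function $u$ then has all $K_i>0$ and the
prescribed types. Moreover $\lambda_{vb}$ has a non-zero limit with the sign
of $\sigma$. By \eqref{eq:Lambda},
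$$ \langle\Lambda_uw,w\rangle=-\frac{\lambda_{vb}}\delta\,w_v^2+B_\delta(w)~, $$
where $B_\delta$ converges to a quadratic form whose restriction to
$\{w_v=0\}$ is that of $\Lambda_{u'}$. Since $\Lambda_{u'}$ is invertible,
taking the Schur complement of the entry $(v,v)$ shows that, for small
$\delta$, the signature of $\Lambda_u$ is that of $\Lambda_{u'}$ with one
more eigenvalue, of the sign of $-\sigma$.
\end{proof}

\section{Polyhedra with the same edge lengths}

\begin{proof}[Proof of Theorem \ref{tm:isom}]
Remove from $S$ the open star of a vertex $o$ of degree $d$. What remains is
a simplicial disk $D$ with $N=n-1$ vertices, of which $m=n-d-1$ are interior,
and with $2N-3+m$ edges. Draw it in a strictly convex polygon, with vertices
$p_i$. For $w\in(\R^2)^N$, and for $u$ vanishing on the boundary, define
functions on the edges of $D$ by
$$ R(w)_{ij}=2\langle p_i-p_j,w_i-w_j\rangle~,\qquad Q(u)_{ij}=(u_i-u_j)^2~. $$
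If $R(w)=0$, then $w$ agrees on each triangle with a Killing field of the
plane, and adjacent triangles give the same field. So $R$ is injective on a
complement $W$ of the Killing fields, and $\dim W=2N-3$.

Consider the map sending squared edge lengths to the angle defects at the $m$
interior vertices, and let $\Theta$ be its differential at our drawing.
Motions within the plane create no defect, so $\Theta\circ R=0$. The points
$(p_i,tu_i)$ have squared edge lengths $|p_i-p_j|^2+t^2Q(u)_{ij}$. In the
notation of Section \ref{se:area}, the face angles at one of these points
have cosines
$$ \frac{\cos\varphi_j+t^2s_js_{j+1}}{\sqrt{(1+t^2s_j^2)(1+t^2s_{j+1}^2)}}~. $$
Up to $O(t^4)$, the $j$-th angle is thus $\varphi_j$ minus $t^2$ times the
$j$-th term of \eqref{eq:q}. Hence $\Theta(Q(u))=K(u)$, where
$K=(K_1,\dots,K_m)$. By Theorem \ref{tm:main}, $K$ takes every positive
value, so $\Theta$ is onto. Counting dimensions gives $\ker\Theta=R(W)$.

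Choose $c$ such that $\Theta(c)$ has positive entries. For each of the $2^m$
solutions of $K(u)=\Theta(c)$, there is a unique $w\in W$ with
$R(w)+Q(u)=c$. At these points the differential of $(w,u)\mapsto R(w)+Q(u)$
is invertible. Indeed, applying $\Theta$ to the equation satisfied by an
element $(\dot w,\dot u)$ of its kernel gives $\Lambda_u\dot u=0$, so
$\dot u=0$ and then $\dot w=0$.

Now place $o$ at $(0,0,1)$, the interior vertices at $(p_i+t^2w_i,tu_i)$, and
the $d$ boundary vertices at $(p_i+t^2w_i,t^2z_i)$. The vector of squared
edge lengths of $S$ is $L_0+t^2G_t(w,u,z)$, where $L_0$ is constant, $G$ is
polynomial in all variables, and
$$ G_0(w,u,z)=\Big(R(w)+Q(u),\ \big(2\langle p_i,w_i\rangle-2z_i\big)_{i\in\partial D}\Big)~. $$
The equation $G_0=(c,0)$ has $2^m$ non-degenerate solutions. They persist as
solutions of $G_t=(c,0)$ for small $t>0$, and give $2^m$ polyhedra with the
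same edge lengths.

These polyhedra are embedded, being small perturbations of the triangulated
boundary of a pyramid. An isometry sending one of them to another moves the
corners of this pyramid by $O(t^2)$, and therefore moves every vertex by
$O(t^2)$. This is impossible for two distinct solutions, since the heights of
some interior vertex differ by a quantity of order $t$. Finally, the
solutions are non-degenerate, so for fixed small $t$ all these properties
persist for nearby edge lengths.
\end{proof}

\section{Star-shaped polyhedra}

Let $P$ be a star-shaped polyhedron with vertices $p_1,\dots,p_n$. We
consider continuous functions $h$ on $\R^3$ which are linear on the cone over
each face $F$. Write $h_i=h(p_i)$, and let $z_F$ be the gradient of $h$ on
that cone. The function $h^0$ with all $h^0_i=1$ has gradients $y_F$. If $F$
and $F'$ lie to the left and to the right of the edge from $p_i$ to $p_j$,
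then
\begin{equation}\label{eq:omega}
z_F-z_{F'}=\omega_{ij}\,p_i\times p_j
\end{equation}
for a number $\omega_{ij}=\omega_{ji}$, which we call $\omega_{ij}(h)$.

Fix $i$, and let $p_j'=p_j-c_{ij}p_i$ be the orthogonal projection on
$p_i^\perp$ of a neighbor $p_j$. Since $P$ is star-shaped, the vectors
$e_j=p_j'/|p_j'|$ are as in Section \ref{se:area}, and they define a
Lorentzian space $(V_i,q_i)$. The projections on $p_i^\perp$ of the $z_F$
around $p_i$ are the gradients of an element $L_ih$ of $V_i$, given by
$$ s_j=\frac{h_j-c_{ij}h_i}{|p_j'|}~,\qquad
\lambda_j=\omega_{ij}(h)\,|p_i|\,|p_j'|~. $$
So $A_i=q_i(L_ih^0)$, and by \eqref{eq:b}
\begin{equation}\label{eq:mixed}
2b_i(L_ih,L_ih')=|p_i|\sum_j\omega_{ij}(h)\,(h_j'-c_{ij}h_i')~.
\end{equation}

\begin{lemma}\label{lm:closed}
Suppose that $A_i>0$ and $b_i(L_ih,L_ih^0)=0$ for all $i$. Then $h$ is
linear.
\end{lemma}

\begin{proof}
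By \eqref{eq:mixed}, the orthogonality means that
$\sum_j\omega_{ij}c_{ij}=\sum_j\omega_{ij}$. Using \eqref{eq:mixed} again,
$$ \sum_i\frac{2q_i(L_ih)}{|p_i|}=\sum_i\sum_j\omega_{ij}(h_j-h_i)=0~. $$
But $q_i$ is negative definite on the orthogonal of $L_ih^0$. So all $L_ih$
vanish, and so do all $\omega_{ij}(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:rigid}]
Since $P$ has $3n-6$ edges, it is enough to show that the differentials of
the edge lengths are independent. A relation between them is a family
$\omega_{ij}=\omega_{ji}$ such that $\sum_j\omega_{ij}(p_j-p_i)=0$ for all
$i$. The cross product of this equation with $p_i$ gives
$\sum_j\omega_{ij}\,p_i\times p_j=0$. As the sphere is simply connected,
there are vectors $z_F$ satisfying \eqref{eq:omega}. They are the gradients
of a continuous function $h$ with $\omega(h)=\omega$. The scalar product of
the same equation with $p_i$ gives $\sum_j\omega_{ij}(1-c_{ij})=0$, that is,
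$b_i(L_ih,L_ih^0)=0$. By Lemma \ref{lm:closed}, $\omega=0$.
\end{proof}

Given a complete simplicial fan in $\R^3$, a {\it closed hedgehog} is
described by its support function $h$, which is continuous and linear on each
cone. Its vertices are the $z_F$. The face orthogonal to the $i$-th ray has
algebraic area $q_i(L_ih)$. When this area is positive, the type of the face
is the nappe containing $L_ih$.

\begin{cor}\label{cr:mink}
Consider two closed hedgehogs with the same simplicial fan, whose support
functions are positive away from $0$. If corresponding faces have the same
positive area and the same type, the hedgehogs differ by a translation.
\end{cor}

\begin{proof}
Let $h,h'$ be the support functions. The polyhedron $P=\{h+h'=1\}$ is
star-shaped, with $h^0=h+h'$. Since $L_ih$ and $L_ih'$ lie in the same nappe,
$A_i>0$. Since they have the same square, $L_i(h-h')$ is orthogonal to
$L_ih^0$. So $h-h'$ is linear by Lemma \ref{lm:closed}.
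\end{proof}

\begin{remark}\label{rk:closed}
The closed Minkowski problem can have non-real solutions. For $0<r<\alpha$,
the polyhedron $\{|z|\le r,\ |x|\le\alpha+z,\ |y|\le\alpha-z\}$ has two faces
of area $4(\alpha^2-r^2)$ and four faces of area $4\sqrt2\,\alpha r$. These
expressions take the same values at $(\alpha,r)=(2,1)$ and at
$(\alpha,r)=(-\sqrt{-1},2\sqrt{-1})$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ak} A.~Abrams and R.~Kenyon, \emph{Fixed-energy harmonic functions},
Discrete Anal. (2017), Paper No.~18.

\bibitem{alex} A.~D. Alexandrov, \emph{Convex polyhedra}, Springer, 2005.

\bibitem{valex} V.~Alexandrov, \emph{Minkowski-type and Alexandrov-type
theorems for polyhedral herissons}, Geom. Dedicata \textbf{107} (2004),
169--186.

\bibitem{atk} F.~V. Atkinson, \emph{Multiparameter eigenvalue problems},
Academic Press, 1972.

\bibitem{bg} C.~Bavard and \'E.~Ghys, \emph{Polygones du plan et poly\`edres
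hyperboliques}, Geom. Dedicata \textbf{43} (1992), 207--224.

\bibitem{bfo} J.-D. Benamou, B.~D. Froese and A.~M. Oberman, \emph{Two
numerical methods for the elliptic Monge--Amp\`ere equation}, M2AN Math.
Model. Numer. Anal. \textbf{44} (2010), 737--758.

\bibitem{cs} B.~G. Chen and C.~D. Santangelo, \emph{Branches of triangulated
origami near the unfolded state}, Phys. Rev. X \textbf{8} (2018), 011034.

\bibitem{dehn} M.~Dehn, \emph{\"Uber die Starrheit konvexer Polyeder}, Math.
Ann. \textbf{77} (1916), 466--473.

\bibitem{dns} S.~Dewar, A.~Nixon and B.~Smith, \emph{The $d$-dimensional
realisation number of a rigid graph}, arXiv:2602.20766.

\bibitem{fgn} X.~Feng, R.~Glowinski and M.~Neilan, \emph{Recent developments
in numerical methods for fully nonlinear second order partial differential
equations}, SIAM Rev. \textbf{55} (2013), 205--267.

\bibitem{floater} M.~S. Floater, \emph{One-to-one piecewise linear mappings
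over triangulations}, Math. Comp. \textbf{72} (2003), 685--696.

\bibitem{izm} I.~Izmestiev, \emph{A variational proof of Alexandrov's convex
cap theorem}, Discrete Comput. Geom. \textbf{40} (2008), 561--585.

\bibitem{km} M.~Kapovich and J.~J. Millson, \emph{Hodge theory and the art of
paper folding}, Publ. Res. Inst. Math. Sci. \textbf{33} (1997), 1--31.

\bibitem{llr} R.~Langevin, G.~Levitt and H.~Rosenberg, \emph{H\'erissons et
multih\'erissons}, Banach Center Publ. \textbf{20} (1988), 245--253.

\bibitem{mm} Y.~Martinez-Maure, \emph{Uniqueness results for the Minkowski
problem extended to hedgehogs}, Cent. Eur. J. Math. \textbf{10} (2012),
440--450.

\bibitem{op} V.~I. Oliker and L.~D. Prussner, \emph{On the numerical solution
of the equation $z_{xx}z_{yy}-z_{xy}^2=f$ and its discretizations, I}, Numer.
Math. \textbf{54} (1988), 271--293.

\bibitem{ps} G.~Panina and I.~Streinu, \emph{Virtual polytopes}, Russian
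Math. Surveys \textbf{70} (2015), 1105--1165.

\bibitem{sch} J.-M. Schlenker, \emph{On weakly convex star-shaped polyhedra},
Discrete Math. \textbf{309} (2009), 6139--6145.

\bibitem{tutte} W.~T. Tutte, \emph{How to draw a graph}, Proc. London Math.
Soc. (3) \textbf{13} (1963), 743--767.

\bibitem{weyl} H.~Weyl, \emph{\"Uber die Starrheit der Eifl\"achen und
konvexen Polyeder}, Sitzungsber. Preuss. Akad. Wiss. (1917), 250--266.

\end{thebibliography}

\end{document}
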